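# A short proof of the Fibonacci dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabello, Eppstein and Klavžar proved that the Fibonacci dimension of a partial cube $G$ equals $\operatorname{idim}(G)+p(X(G))-1$, where $p(X(G))$ is the least size of a system of coordinating paths. We prove this in half a page, from the definitions alone. The lower bound marks one position for each coordinate of $G$ and counts runs of marked positions. The same count gives an independent, direct proof of their hardness theorems, and it extends to embeddings that are not isometric.

## 1. Statement and background

Graphs are finite, and $[n]=\{1,\dots,n\}$. The hypercube $Q_m$ has vertex set $\{0,1\}^m$, two strings being adjacent when they differ in exactly one position. The *Fibonacci cube* $\Gamma_m$ is the subgraph induced by the strings with no two consecutive 1s. For a connected graph $G$, the *isometric dimension* $\operatorname{idim}(G)$ is the least $m$ for which $G$ has an isometric (distance-preserving) embedding into $Q_m$. The *Fibonacci dimension* $\operatorname{fdim}(G)$ is defined in the same way with $\Gamma_m$. If $\operatorname{idim}(G)$ is finite, $G$ is a *partial cube*.

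Let $G$ be a partial cube, put $k=\operatorname{idim}(G)$, and regard $G$ as an isometric subgraph of $Q_k$. Its *semicubes* are the sets
$$W_{i,c}=\{v\in V(G):v_i=c\},\qquad i\in[k],\ c\in\{0,1\}.$$
We call $\{W_{i,0},W_{i,1}\}$ the *$i$th pair*. The graph $X(G)$ has the semicubes as vertices, two being adjacent when they are disjoint and belong to different pairs. A *system of coordinating paths* is a family of vertex-disjoint paths in $X(G)$ that together contain exactly one semicube from each pair. One-vertex paths are allowed. Let $p(X(G))$ be the least number of paths in such a system.

The main theorem of Cabello, Eppstein and Klavžar [2, Theorem 3.3] is the following.

**Theorem 1.** *For every partial cube $G$ with at least one edge,*
$$\operatorname{fdim}(G)=\operatorname{idim}(G)+p(X(G))-1.$$

The one-vertex graph is tacitly excluded in [2] as well, since there the right side is $-1$.

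### The known proof

The only earlier proof I know is the one in [2]; see [8] for a survey of Fibonacci cubes and [1] for recent work on this dimension. Like Eppstein's treatment of the lattice dimension [4], it builds on the theory of partial cubes. It quotes three results:

1. Fibonacci cubes are median graphs, and $\Gamma_m$ is isometric in $Q_m$.
2. An isometric hypercube embedding has no constant coordinate exactly when its dimension is $\operatorname{idim}(G)$ [11].
3. All such embeddings determine the same pairs of semicubes.

For the lower bound, it takes an optimal Fibonacci embedding, deletes the all-zero coordinates, and excludes all-one coordinates by optimality. It then counts the remaining coordinates with (2) and identifies them with (3).

The same paper proves that deciding $\operatorname{fdim}=\operatorname{idim}$ is NP-complete, and that approximating $\operatorname{fdim}$ within any factor below $741/740$ is NP-hard. These results are derived from Theorem 1 and three further lemmas [2, Lemmas 4.1–4.3].

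### What is new

The new part of the proof of Theorem 1 is the lower bound. We choose $k$ edges of $G$, mark the positions they flip, and ignore every other position. The embedding is never modified and need not be optimal. We never have to show that the unmarked positions are constant, so the treatment of constant coordinates and the appeals to (2) and (3) disappear.

The upper bound is the construction of [2]. We also use two familiar observations, each justified in one sentence below. The first is that a downward closed family is isometric in the hypercube, as in the theory of daisy cubes [9]. It replaces (1). The second is that a coordinate can be read from the distances to the two ends of an edge. This goes back to Djoković [3] (see also [10, Lemma 5.1]), and it is the only piece of the theory behind (2) and (3) that we need.

Section 3 proves the hardness results using the same instances as [2], but without Theorem 1, semicubes or $X(G)$. Its lower bound holds for arbitrary subgraph embeddings, which is stronger than the statement in [2].

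## 2. Proof of Theorem 1

Write $p=p(X(G))$.

Distance in $\Gamma_m$ is Hamming distance: to walk from one string to another, first erase the unwanted 1s and then write the missing ones, which never creates two consecutive 1s.

We describe a map $\varphi:V(G)\to\{0,1\}^m$ by its *columns*
$$A_t=\{v\in V(G):\varphi(v)_t=1\},\qquad t\in[m].$$
The map takes values in $\Gamma_m$ exactly when consecutive columns are disjoint.

**Upper bound.** Take as columns the semicubes of a system of $p$ coordinating paths, listed path after path, with one empty column between successive paths. There are $k+p-1$ columns, and consecutive ones are disjoint. The resulting map only permutes coordinates, complements some of them, and inserts zeros, so it preserves Hamming distance. Hence $\operatorname{fdim}(G)\le k+p-1$.

**Lower bound.** Let $\varphi:G\to\Gamma_m$ be any isometric embedding, and let $i\in[k]$. By the minimality of $k$, coordinate $i$ is not constant on $G$, so it changes along some edge $xy$. The strings $\varphi(x)$ and $\varphi(y)$ differ in a single position $t(i)$, which we *mark*. Name the ends so that $\varphi(x)$ has the 1 there.

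In a hypercube, the ends of an edge differ in just one coordinate, so every vertex is closer to the end with which it agrees in that coordinate. Applying this in $Q_m$ and in $Q_k$ gives, for all $v\in V(G)$,
$$v\in A_{t(i)}\iff d_G(v,x)<d_G(v,y)\iff v_i=x_i .$$
Thus $A_{t(i)}$ is a semicube from the $i$th pair. It separates $x$ from $y$, which no semicube from another pair does, so $t(1),\dots,t(k)$ are distinct.

The $m-k$ unmarked positions split the marked ones into at most $m-k+1$ runs of consecutive positions. Since consecutive columns are disjoint, the columns of each run form a path in $X(G)$. Together these paths contain exactly one semicube from each pair. Hence $p\le m-k+1$, that is, $m\ge k+p-1$. ∎

The proof applies to every choice of the initial embedding of $G$ in $Q_k$. It therefore also shows that $p$ does not depend on that choice.

## 3. A direct proof of hardness

Let $F$ be a graph on $[n]$, where $n\ge1$, and let $c(F)$ be the least number of vertex-disjoint paths covering its vertices. Let $H_F$ be the graph whose vertices are the independent sets of $F$ of size at most two, two sets being adjacent when their symmetric difference has one element. In the language of [2], this is the 2-simplex graph of the complement of $F$.

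**Theorem 2.** *We have $\operatorname{idim}(H_F)=n$ and $\operatorname{fdim}(H_F)=n+c(F)-1$. Moreover, if $m<n+c(F)-1$, then $\Gamma_m$ has no subgraph isomorphic to $H_F$.*

**Proof.** By removing elements before adding them, we see that the distance between $S$ and $T$ in $H_F$ is $|S\triangle T|$. So $\operatorname{idim}(H_F)\le n$, with equality because $\varnothing$ has degree $n$.

Write the paths of an optimal cover of $F$ in a row, with one blank between successive paths. This gives each $a\in[n]$ its own position $t(a)\in[n+c(F)-1]$, and vertices in consecutive positions are adjacent in $F$. So for every independent set $S$, the indicator string of $t(S)$ has no two consecutive 1s. Sending $S$ to this string embeds $H_F$ isometrically in $\Gamma_{n+c(F)-1}$.

Conversely, suppose that $H_F$ is a subgraph of $\Gamma_m$. For each $a\in[n]$, mark the position $t(a)$ flipped by the edge from $\varnothing$ to $\{a\}$. These edges share an end, so the $n$ positions are distinct.

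If $a\ne b$ are nonadjacent in $F$, then $\varnothing,\{a\},\{a,b\},\{b\}$ is a 4-cycle. A 4-cycle in a hypercube flips two positions alternately, here $t(a)$ and $t(b)$. One of its vertices therefore has a 1 in both, so $t(a)$ and $t(b)$ are not consecutive.

Thus every run of marked positions spells a path in $F$. There are at most $m-n+1$ runs, so $c(F)\le m-n+1$. ∎

To draw the complexity consequences, we use three published results.

- Deciding whether a graph has a Hamiltonian path is NP-complete [6].
- One can recognize partial cubes and compute their isometric dimension in polynomial time [5].
- For the symmetric travelling salesman problem with distances 1 and 2, approximating the optimal tour length within any constant factor below $535/534$ is NP-hard [7].

**Corollary 3.** *Deciding whether $\operatorname{fdim}(G)=\operatorname{idim}(G)$ is NP-complete. Approximating $\operatorname{fdim}(G)$ within any constant factor $\rho$ with $1\le\rho<535/534$ is NP-hard.*

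The improvement over $741/740$ is due entirely to [7], and the reduction in [2] would also yield it.

**Proof.** Since $\Gamma_m$ is isometric in $Q_m$, we always have $\operatorname{fdim}(G)\ge\operatorname{idim}(G)$. Compute $k=\operatorname{idim}(G)$. If it is infinite, both dimensions are infinite. Otherwise $k<|V(G)|$, because every coordinate changes along some edge of a spanning tree. An isometric embedding into $\Gamma_k$ is then a certificate of equality that can be checked in polynomial time. So the problem is in NP.

The graph $H_F$ can be built in polynomial time. By Theorem 2, its two dimensions agree exactly when $c(F)=1$, that is, when $F$ has a Hamiltonian path. This proves NP-completeness.

Now take a travelling salesman instance on $n\ge3$ points with distances 1 and 2, and let $\tau\ge n$ be its optimal tour length. Let $F$ be the graph of pairs at distance 1, and put $f=\operatorname{fdim}(H_F)=n+c(F)-1$.

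Joining the paths of an optimal cover cyclically gives $\tau\le n+c(F)=f+1$. An optimal tour has $\tau-n$ edges of length 2. Deleting them, or any one edge if there are none, leaves at most $\tau-n+1$ paths covering $F$, so $f\le\tau$. Hence any estimate $f'$ with $f\le f'\le\rho f$ satisfies
$$\tau\le f'+1\le\left(\rho+\tfrac1n\right)\tau .$$
Fix $\rho'$ with $\rho<\rho'<535/534$, and solve instances with $n<1/(\rho'-\rho)$ by exhaustive search. A polynomial-time $\rho$-approximation for $\operatorname{fdim}$ then gives a polynomial-time $\rho'$-approximation for $\tau$. ∎

## References

1. M. Anselmo, G. Castiglione, M. Flores, D. Giammarresi, M. Madonia and S. Mantaci, A family of partial cubes with minimal Fibonacci dimension, *CPM 2025*, LIPIcs 331, Article 10.
2. S. Cabello, D. Eppstein and S. Klavžar, The Fibonacci dimension of a graph, *Electron. J. Combin.* 18(1) (2011), P55. Result numbers refer to arXiv:0903.2507.
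3. D. Ž. Djoković, Distance-preserving subgraphs of hypercubes, *J. Combin. Theory Ser. B* 14 (1973), 263–267.
4. D. Eppstein, The lattice dimension of a graph, *European J. Combin.* 26 (2005), 585–592.
5. D. Eppstein, Recognizing partial cubes in quadratic time, *Proc. 19th ACM–SIAM Symposium on Discrete Algorithms* (2008), 1258–1266.
6. M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
7. M. Karpinski and R. Schmied, On approximation lower bounds for TSP with bounded metrics, arXiv:1201.5821 (2012).
8. S. Klavžar, Structure of Fibonacci cubes: a survey, *J. Comb. Optim.* 25 (2013), 505–522.
9. S. Klavžar and M. Mollard, Daisy cubes and distance cube polynomial, *European J. Combin.* 80 (2019), 214–223.
10. S. Ovchinnikov, Partial cubes: structures, characterizations, and constructions, *Discrete Math.* 308 (2008), 5597–5621. Result numbers refer to arXiv:0704.0010.
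11. P. M. Winkler, Isometric embedding in products of complete graphs, *Discrete Appl. Math.* 7 (1984), 221–225.
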